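\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\br}{\mathrm{br}}

\title{Higher BCJ relations and the on-shell worldsheet quantum algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open string BCJ numerators are iterated adjoint actions in a quantum algebra whose simple roots are the external momenta. We compute the Hilbert series of this algebra on the mass shell and count its defining relations in every degree, for any number of legs. The result holds at every non-collinear point of massless $2\to n-2$ scattering for generic $\alpha'$, and at generic kinematics for arbitrary bosonic string levels. The algebra has global dimension two. At generic kinematics the $(n-3)!$ solutions of the BCJ monodromy relations begin an infinite, exponentially growing tower of independent Serre relations. The field theory limit gives all root multiplicities of the Lie algebra in the Knizhnik--Zamolodchikov connection.
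\end{abstract}

\section{Introduction}

The duality of Bern, Carrasco and Johansson (BCJ) \cite{BCJ} asks the kinematic numerators of a gauge theory amplitude to obey the Jacobi identities of its colour factors. One consequence is that only $(n-3)!$ colour-ordered tree amplitudes are independent. In string theory this reduction follows from worldsheet monodromy \cite{monodromy}, and it is encoded in the momentum kernel \cite{kernel}.

Fu and Wang \cite{FW}, building on \cite{FVW}, gave the string numerators an algebraic meaning. With leg $n$ at infinity, the other legs define screening operators $E_1,\dots,E_{n-1}$, and a numerator is a matrix element of $\mathrm{ad}_q(E_{n-1})\cdots\mathrm{ad}_q(E_2)$ acting on the first leg. The $E_i$ represent simple root vectors of a quantum algebra with roots $k_i$. Its classical limit supplies the Casimir of a Knizhnik--Zamolodchikov (KZ) connection. Fu and Wang remarked that the BCJ relation behaves like a Serre relation, while roots containing several copies of a momentum survive. The full set of relations and the root multiplicities were not determined. Later algebraic descriptions of the momentum kernel, by a Lie bracket \cite{FMM} and by the Shapovalov form \cite{FW2}, concern the degrees in which each leg occurs at most once.

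The general theory does not settle the question either. Since incoming and outgoing momenta are both present, the Cartan matrix has off-diagonal entries of both signs, and the Weyl--Kac--Borcherds formula \cite{Borcherds} does not apply. The positive part of the algebra is a Nichols algebra of diagonal type. Fr{\o}nsdal and Galindo \cite{FG} studied the parameter loci on which such an algebra acquires relations. Heckenberger and Zheng \cite{HZ} counted the relations in any degree below which there are none. For generic on-shell momenta, their theorem covers the degree $(1,\dots,1)$ but none of its higher multiples.

In this paper we solve the counting problem in all degrees. We show that the relations have no syzygies. If $r_\beta$ is the number of relations of degree $\beta$, the Hilbert series is then $1/R$, with
\begin{equation}\label{R}
R(x)=1-\sum_{i=1}^{n-1}x_i+\sum_\beta r_\beta\,x^\beta .
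\end{equation}
Relations occur only in resonant degrees. For massless legs these are the degrees that involve at least two different legs and carry null total momentum. In those degrees
\begin{equation}\label{rec}
r_\beta=[x^\beta]\left(1-R(x)+R(x)\sum_{e\ge1}\frac{\varphi(e)}{e}\log R(x^e)\right),
\end{equation}
where $\varphi$ is Euler's function and $x^e=(x_1^e,\dots,x_{n-1}^e)$. The right side involves only degrees below $\beta$, so it determines $R$. At four points and generic angle, for example, there are $1,1,9,93,\dots$ relations in the degrees $(m,m,m)$. Only the first is the BCJ relation.

The proof starts from the known description of Nichols algebras by twisted intersection cohomology \cite{BFS,KS}. The new step is a vanishing theorem. Criteria such as \cite{CDO} require all dense edges in some hyperplane to be non-resonant, and this already fails in degree $(2,\dots,2)$. We use the convexity of the light cone instead. It provides a rational function on the worldsheet whose critical values stay finite in every resonant degeneration.

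The paper is organised as follows. Section 2 defines the algebra and its cohomological description. Section 3 states and proves the main theorem, and relates it to the BCJ relations with examples at four, five and six points. Section 4 treats the field theory limit, the KZ Casimir and the growth of the tower of relations. We conclude in section 5.

\section{Preliminaries}

\subsection{The kinematic quantum algebra}

Put $N=n-1$, $s_{ij}=\alpha'k_i\cdot k_j$ and $q_{ij}=e^{i\pi s_{ij}}$. The momenta are real and the metric is mostly plus. As in \cite{FW}, the Koba--Nielsen exponent is $s_{ij}$. The mass-shell condition is then $\alpha'k_i^2=2(1-\text{level})$, so $q_{ii}=1$ at every level.

Let $T$ be the free algebra on $E_1,\dots,E_N$. Give $E_i$ the degree $\alpha_i$, the $i$-th basis vector of $\Z^N$. For $\beta=(b_1,\dots,b_N)$ with $b_i\ge0$, write
\begin{equation}
|\beta|=\sum_ib_i,\qquad p_\beta=\sum_ib_ik_i,\qquad \sigma(\beta)=\sum_{i<j}b_ib_js_{ij}.
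\end{equation}
Degrees are ordered componentwise, and $\gamma=(1,\dots,1)$. We call $\beta$ \emph{pure} if it is a multiple of one $\alpha_i$. We call it \emph{resonant} if it is not pure and $\sigma(\beta)\in\Z$.

The lowering operators act on words by
\begin{equation}\label{F}
F_j(E_{i_1}\cdots E_{i_d})=\sum_{l:\,i_l=j}q_{ji_1}\cdots q_{ji_{l-1}}\;E_{i_1}\cdots\widehat{E_{i_l}}\cdots E_{i_d}.
\end{equation}
We have omitted the customary normalisation $1/(q_{jj}-q_{jj}^{-1})$, which is singular on shell. The Serre ideal $J$ consists, in degree $\beta\neq0$, of the elements killed by all products of $|\beta|$ lowering operators. It is the radical of the Shapovalov form. The positive part of the quantum algebra is the Nichols algebra
\begin{equation}
B=U_q^+(\mathfrak g)=T/J .
\end{equation}

The graded spaces $\Tor_l=\Tor^B_l(\C,\C)$ describe the minimal free resolution of the trivial module. Thus $\Tor_1$ counts generators, $\Tor_2$ counts minimal defining relations, and $\Tor_3$ counts syzygies among them. Put
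\begin{equation}
r_\beta=\dim\Tor_{2,\beta},\qquad R(x)=\sum_\beta R_\beta\,x^\beta=\sum_{l,\beta}(-1)^l\dim\Tor_{l,\beta}\;x^\beta .
\end{equation}
Exactness of the resolution gives $\sum_\beta\dim B_\beta\,x^\beta=1/R(x)$.

\subsection{Relations and twisted cohomology}

Fix $\beta$ and let $d=|\beta|$. Take points $z_1,\dots,z_d\in\C$, of which $b_i$ are copies of leg $i$, and let $i(a)$ be the leg of the point $a$. The Koba--Nielsen factor
\begin{equation}
\Phi_\beta=\prod_{i(a)<i(b)}(z_a-z_b)^{s_{i(a)i(b)}}
\end{equation}
is homogeneous of degree $\sigma(\beta)$. It is invariant under the group $G=\prod_iS_{b_i}$ that permutes identical legs. Its branches span a $G$-equivariant rank one local system $\LL$. A superscript $\sgn$ denotes the part of a representation on which $G$ acts by the sign of the permutation.

We use the following theorem of Kapranov and Schechtman \cite[\S3.3]{KS}, which extends \cite{BFS}:
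\begin{equation}\label{KS}
\Tor_{d-p,\beta}\;\cong\;IH^p(\C^d,\LL)^{\sgn}.
\end{equation}
Here intersection cohomology is normalised to start in degree zero. In \cite{KS} the bar complex of $B$ is identified with the stalk at the origin of the intersection complex on the symmetric product. The local system there has monodromy $q_{ij}q_{ji}$ when distinct legs encircle each other, and $-q_{ii}=-1$ when identical legs are exchanged. This gives the sign in (\ref{KS}). The stalk equals the global cohomology by scaling. The opposite orientation convention conjugates $\LL$ and changes no dimension.

Let $d\ge2$. After removing translations, the cone formula \cite{GM} gives
\begin{equation}\label{cone}
IH^p(\C^d,\LL)=\begin{cases}IH^p(\C^{d-1}\setminus0,\LL),&p\le d-2,\\0,&p>d-2.\end{cases}
\end{equation}
If $\sigma(\beta)\notin\Z$, then $\LL$ has nontrivial monodromy along the orbits of $\C^*$, and all these groups vanish. If $\beta$ is pure, then $\LL$ is trivial and the sign part vanishes. Hence $\Tor_{l,\beta}$ with $|\beta|\ge2$ can be nonzero only for resonant $\beta$.

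\subsection{Degenerate worldsheets and identical legs}

Let $\beta$ be resonant. Then $\LL$ descends to $M_{0,d+1}$, the space of $d$ distinct points modulo affine maps, with the last marked point at $\infty$. The boundary divisors $D_S$ of $\overline M_{0,d+1}$ are labelled by the subsets $S\subset\{1,\dots,d\}$ with $2\le|S|<d$. On $D_S$ a node separates $S$ from $\infty$. We identify a subset with its degree when applying $\sigma$ or the words pure and resonant. The monodromy around $D_S$ is $e^{2\pi i\sigma(S)}$.

Define open sets $X_\beta\subset X_\beta^+\subset\overline M_{0,d+1}$, of dimension $d-2$, as follows. A curve lies in $X^+_\beta$ if each of its nodes is resonant or pure. It lies in $X_\beta$ if each of its nodes is resonant.

The system $\LL$ extends to $X_\beta^+$. On a boundary stratum it is the exterior product of the Koba--Nielsen systems of the components, where a node counts as one point carrying the total momentum behind it. A transposition of identical legs $a,b$ acts trivially on $\LL$ along $D_{\{a,b\}}$. This property fixes the equivariant structure, so the product decomposition respects permutations within each factor.

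\begin{lemma}\label{identical}
Consider a Koba--Nielsen system on $M=M_{0,j+\nu+1}$ with $j$ identical legs, $\nu$ other finite points and $j+\nu\ge2$. Take sign parts with respect to $S_j$. If $\nu=0$, then $H_c^*(M,\LL)^{\sgn}=0$. If $\nu\ge1$, then $H_c^p(M,\LL)^{\sgn}=0$ for $p\ge\dim M+\nu$.
\end{lemma}

\begin{proof}
The configuration space of $j+\nu$ points in $\C$ is a principal bundle over $M$ for the affine group. Passing to it raises the top nonvanishing degree of $H_c^{\sgn}$ by exactly four.

Project the configuration space to the $\nu$ other points. A fibre is $\Sigma^j$ minus its diagonals, where $\Sigma$ is $\C$ with $\nu$ punctures. On the fibre $\LL$ is the $j$-th exterior tensor power of a rank one system $\ell$ on $\Sigma$. Each point of a diagonal is fixed by a transposition that acts trivially on the stalk. The diagonals therefore contribute nothing to the sign part, which equals that of $H_c^*(\Sigma,\ell)^{\otimes j}$.

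We have $H_c^0(\Sigma,\ell)=0$ and $\dim H_c^2(\Sigma,\ell)\le1$. An antisymmetric tensor thus contains at most one factor of degree two. For $\nu=0$ there is no $H^1_c$, so nothing remains. For $\nu\ge1$ the fibre contributes degree at most $j+1$ and the base at most $2\nu$. The top degree on $M$ is at most $j+2\nu-3=\dim M+\nu-1$.
\end{proof}

\begin{lemma}\label{clean}
The natural maps
\[
H_c^p(X_\beta,\LL)\to H_c^p(X^+_\beta,\LL)\to H^p(X^+_\beta,\LL)\to H^p(X_\beta,\LL)
\]
are isomorphisms on sign parts.
\end{lemma}

\begin{proof}
The complement of $X_\beta^+$ is a normal crossing divisor with nontrivial monodromy around each component. The extension of $\LL$ by zero to $\overline M_{0,d+1}$ therefore equals its derived direct image. This gives the middle isomorphism.

Each open stratum in $X^+_\beta\setminus X_\beta$ has a component that carries one node, $j\ge2$ identical legs and nothing else. By Lemma \ref{identical}, its compactly supported cohomology has no sign part. This gives the first isomorphism. The last is the Poincar\'e dual of the first for $\LL^{-1}$.
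\end{proof}

\section{Serre relations of the string kinematic algebra}

We consider two kinematic regimes, with $n\ge4$.
\begin{itemize}
\item[(P)] \emph{Physical massless kinematics.} The momenta $k_1,\dots,k_N$ are null and pairwise non-collinear. The momentum $k_1$ is past directed and the others are future directed. The slope $\alpha'>0$ avoids the countable set on which some $\sigma(\beta)=\frac12\alpha'p_\beta^2$ is a nonzero integer.
\item[(G)] \emph{Generic on-shell kinematics at arbitrary levels.} The mass-shell conditions of the $n$ legs give $\sigma(\gamma)\in\Z$. We assume that an integer combination $\sum_{i<j\le N}c_{ij}s_{ij}$ is an integer only when all $c_{ij}$ are equal.
\end{itemize}
Regime (P) contains every non-collinear massless process with incoming legs $1$ and $n$, including momenta on a rational lattice. Its resonant degrees are the non-pure $\beta$ with $p_\beta^2=0$. In regime (G) a resonant degree has all products $b_ib_j$ equal and nonzero, so it is a multiple of $\gamma$.

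\begin{theorem}
In regimes (P) and (G), $\Tor_l=0$ for $l\ge3$. For resonant $\beta$,
\[
\Tor_{2,\beta}\cong H^{|\beta|-2}(X_\beta,\LL)^{\sgn},
\]
and its dimension $r_\beta$ is given by (\ref{rec}). In all other degrees $r_\beta=0$. The Hilbert series of $B$ is the inverse of (\ref{R}).
\end{theorem}

The proof occupies sections 3.1 to 3.4.

\subsection{The light-cone charge}

\begin{lemma}\label{charge}
For each resonant $\beta$ there is a linear function $u:\Z^N\to\Z$ such that $u(\beta)=0$, $u(\beta')\ge0$ for every resonant $\beta'\le\beta$, and $u(\alpha_i)=0$ for at most one $i$.
\end{lemma}

\begin{proof}
In regime (G), take $u(\alpha_1)=1-N$ and $u(\alpha_i)=1$ for $i\ge2$.

In regime (P), any resonant $\beta'$ satisfies
\[
p_{\beta'}\cdot k_1=\sum_{i\ge2}b_i'\,k_i\cdot k_1>0 .
\]
The null vector $p_{\beta'}$ is therefore nonzero and future directed. Set $u(\beta')=-p_\beta\cdot p_{\beta'}$ for all $\beta'$. This vanishes at $\beta$ and is non-negative on resonant degrees. It vanishes at $\alpha_i$ only if $k_i$ is collinear with $p_\beta$, which happens for at most one $i$.

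The linear functions with the same signs as $u$ on the finitely many $\alpha_i$ and $\beta'\le\beta$ form a nonempty, relatively open rational cone. Replace $u$ by an integral point of that cone.
\end{proof}

We call $u$ the charge, and write $u_a=u(\alpha_{i(a)})$ for the charge of the point $a$. A point or node of charge zero is \emph{neutral}. All neutral points are identical legs, and every node of a curve in $X_\beta$ has charge $u(S)\ge0$.

\subsection{The critical value map}

Fix a resonant $\beta$ with $d\ge3$ and a charge $u$, and write $X=X_\beta$. Consider
\begin{equation}
f(z)=\prod_a(z-z_a)^{u_a},\qquad \omega=\sum_a\frac{u_a\,dz}{z-z_a}.
\end{equation}
The function $f$ is nonconstant because $\beta$ is not pure. Since $\sum_au_a=0$, it is invariant under affine maps and $f(\infty)=1$. It is therefore a rational function on the universal curve over $X$.

Its divisor consists of the marked sections, with multiplicities $u_a$, and of the components over $D_S$ that contain $S$, with multiplicities $u(S)$. As $u(S)\ge0$ on $X$, the only poles of $f$ are the marked sections of negative charge.

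The form $\omega$ extends to a section of the relative dualising sheaf twisted by the $d$ finite marked points. Its zero locus $W$ is proper over $X$ and avoids the sections of nonzero charge. Thus $f$ is regular along $W$.

On a smooth curve $C$, the fibre $W_C$ is a divisor of degree $d-2$. It contains the neutral points and all critical points of $f$ at which $f\ne0,\infty$. The elementary symmetric functions of the $d-2$ values of $f$ on $W_C$ are regular on $M_{0,d+1}$. They are locally bounded on $X$, because $W$ is proper, so they extend regularly to $X$. We obtain a $G$-invariant morphism to an affine space,
\begin{equation}
\br:X\longrightarrow Y=\mathrm{Sym}^{d-2}\C\cong\C^{d-2}.
\end{equation}
This is a version of the branch morphism of Hurwitz theory \cite{FP}. We regard $\br(C)$ as an unordered list of numbers.

\begin{lemma}\label{values}
Let $C\in X$. Every entry of $\br(C)$ is a value of $f$ on $W_C$. Conversely, let $\lambda\ne0,\infty$ be the value of $f$ at a node, at a neutral point, or at a critical point on a component where $f$ is nonconstant. Then $\lambda$ is an entry of $\br(C)$.
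\end{lemma}

\begin{proof}
The first statement follows from properness of $W$ by approximating $C$ with smooth curves.

Suppose that $\lambda$ is not an entry. Choose a disc $\Delta$ around $\lambda$ whose closure avoids $0$ and the entries. On nearby smooth curves, $f^{-1}(\Delta)$ contains no critical point and no finite marked point. It is a disjoint union of discs, each containing at most the one marked point $\infty$.

A neutral or critical point of $C$ with value $\lambda$ would persist on these curves, which is impossible. A node with value $\lambda$ would have its vanishing cycle inside one of the discs. That cycle would enclose at most one marked point, contradicting stability.
\end{proof}

Define the \emph{core} of $C$ as the union of the components that can be reached from $\infty$ through neutral nodes alone. The rest of $C$ consists of trees attached to the core at nodes $S_1,\dots,S_l$ of positive charge. On these trees $f$ vanishes identically. On a core component it does not, and its logarithmic derivative there is $\omega$.

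Fix the labelled combinatorial type of the core, including the sets $S_1,\dots,S_l$. The curves of this type form a locally closed set
\begin{equation}\label{Z}
Z=M_{\rm var}\times M_{\rm const}\times X_{S_1}\times\dots\times X_{S_l}.
\end{equation}
Here $M_{\rm var}$ is the product of the open moduli spaces of the core components on which $f$ varies. The factor $M_{\rm const}$ is the same product for the core components on which $f$ is constant. The codimension of $Z$ is the number of nodes on the core.

Under degeneration the partition of the points into the sets $S_1,\dots,S_l$ and singletons can only become coarser. If it stays the same, the core can only gain nodes. So the $G$-orbits of the sets $Z$ are the successive differences of a finite filtration of $X$ by closed subsets.

\begin{lemma}\label{fibres}
Each fibre of $\br|_Z$ is a finite union of fibres of the projection $Z\to M_{\rm var}$.
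\end{lemma}

\begin{proof}
A point of $M_{\rm var}$ determines $f$ on the whole core. Indeed, it determines the divisor of $f$ on each core component, and the normalisations follow from $f(\infty)=1$ and continuity at the nodes. It therefore determines a finite set containing all values of $f$ on $W_C$. By Lemma \ref{values}, $\br$ takes finitely many values on a fibre of the projection. That fibre is connected, so $\br$ is constant on it.

Now fix $\br(C)$. By Lemma \ref{values}, each core component on which $f$ varies is a cover of $\mathbb P^1$ unramified outside the finite set $\br(C)\cup\{0,1,\infty\}$. Its nodes and marked points lie over this set, and its degree is fixed by the type of the core. By the Riemann existence theorem there are only finitely many such marked covers.
\end{proof}

\subsection{Absence of syzygies}

\begin{proposition}\label{vanish}
For resonant $\beta$, $H^p_c(X_\beta,\LL)^{\sgn}=0$ unless $p=d-2$.
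\end{proposition}

\begin{proof}
We use induction on $d$. For $d=2$ the space is a point, so let $d\ge3$.

Consider a set $Z$ as in (\ref{Z}). On a core component where $f$ is constant, all finite marked points are neutral, hence identical. Let $\nu$ be the number of its nodes that lead away from $\infty$. Then $\nu\ge1$, since neither $\beta$ nor any node of the curve is pure. Each node is counted on at most one component, so the sum of these numbers $\nu$ is at most $\operatorname{codim}Z$.

Apply Lemma \ref{identical} to these components and the induction hypothesis to the factors $X_{S_i}$. By Lemma \ref{fibres} and the K\"unneth formula, the sign part of $H_c^p$ of a fibre of $\br|_Z$ vanishes for
\[
p>\dim M_{\rm const}+\operatorname{codim}Z+\sum_i\dim X_{S_i}=d-2-\dim M_{\rm var}.
\]
For this it is enough to impose antisymmetry under the permutations within the individual factors. Lemma \ref{fibres} also gives $\dim\br(Z)=\dim M_{\rm var}$. Using the filtration of $X$, we conclude that
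\begin{equation}
\dim\operatorname{supp}\,(R^p\br_!\LL)^{\sgn}\le d-2-p .
\end{equation}

Artin's vanishing theorem states that a constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite{Dimca}. Hence $H^p(Y,R\br_!\LL)^{\sgn}=0$ for $p>d-2$. The natural map from compactly supported to ordinary cohomology factors as
\begin{equation}
H^p_c(X,\LL)=H_c^p(Y,R\br_!\LL)\to H^p(Y,R\br_!\LL)\to H^p(Y,R\br_*\LL)=H^p(X,\LL).
\end{equation}
By Lemma \ref{clean} the composite is an isomorphism on sign parts. So both ends have zero sign part for $p>d-2$. The case $p<d-2$ follows by Poincar\'e duality, since $\LL^{-1}$ is the complex conjugate of $\LL$.
\end{proof}

To return to the algebra, let $P=\mathbb P^{d-2}$ be the space of $d$ points, not all equal, modulo affine maps. There is a proper birational map $\overline M_{0,d+1}\to P$ that keeps only the component containing $\infty$. Let $K$ be the sign part of the compactly supported direct image of $\LL$ under $X_\beta^+\to P/G$. By the first paragraph of the proof of Lemma \ref{clean}, its Verdier dual is the corresponding complex for $\LL^{-1}$, up to the standard shift.

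Consider a configuration whose clusters of coincident points, of size at least two, are $S_1,\dots,S_l$, with $l\ge1$. The fibre of $\overline M_{0,d+1}$ over it is $\prod_i\overline M_{0,|S_i|+1}$. If some $\sigma(S_i)\notin\Z$, this fibre misses $X_\beta^+$. If some $S_i$ is pure, the sign part vanishes as in Lemma \ref{clean}. Otherwise Proposition \ref{vanish} and Lemma \ref{clean} place the stalk of $K$ in degree $\sum_i(|S_i|-2)$. This is strictly less than the codimension $\sum_i(|S_i|-1)$ of the stratum.

These support conditions for $K$ and its dual characterise the intersection complex \cite{GM}. Therefore
\begin{equation}\label{IHP}
IH^p(P,\LL)^{\sgn}\cong H^p_c(X^+_\beta,\LL)^{\sgn}\cong H^p(X_\beta,\LL)^{\sgn},
\end{equation}
which vanishes unless $p=d-2$. The Gysin sequence of $\C^{d-1}\setminus0\to P$ now identifies the sign part of (\ref{cone}) with (\ref{IHP}) for $p\le d-2$. By (\ref{KS}), only $\Tor_2$ survives in degree $\beta$. This proves all statements of the theorem except the recursion.

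\subsection{Counting the relations}

In regime (P), every resonant degree has $\sigma=0$. In regime (G) we arrange this by subtracting the integer $\sigma(\gamma)$ from $s_{12}$. That multiplies $\Phi_\beta$ by a $G$-invariant rational function and does not change $\LL$.

By (\ref{IHP}), $(-1)^dr_\beta$ is the Euler characteristic of $IH^*(P,\LL)^{\sgn}$. We compute it by stratifying $P/G$ by the number $c\ge2$ of clusters, now counting single points as clusters. The stratum is the quotient by $S_c$ of a disjoint union of copies of $M_{0,c+1}$, one for each ordered decomposition $\beta=\beta_1+\dots+\beta_c$.

Near such a configuration, $\Phi_\beta=\Psi\prod_l\Phi_{\beta_l}$ with $\Psi$ nonsingular. Impose antisymmetry within the clusters. The stalk of the intersection complex becomes
\[
\C\Psi\otimes\bigotimes_lIH^*(\C^{|\beta_l|},\LL)^{\sgn}.
\]
By (\ref{KS}), the $l$-th factor has Euler characteristic $(-1)^{|\beta_l|}R_{\beta_l}$. The stalk vanishes unless every cluster is a single point or resonant. In that case $\Psi$ has degree zero, so its branches are nonvanishing functions on $M_{0,c+1}$. A permutation that fixes a point of this space acts trivially on $\C\Psi$ there, as one sees by evaluating a branch at that point.

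Suppose that $\tau\in S_c$ permutes $e$ clusters of degree $\beta_l$ cyclically. Its graded trace on their tensor product is the Euler characteristic of one factor. Its sign as a permutation of points is $(-1)^{(e-1)|\beta_l|}$. The cycle therefore contributes $(-1)^{e|\beta_l|}R_{\beta_l}$, and these signs multiply to $(-1)^d$ over all cycles. The Lefschetz formula for automorphisms of finite order gives
\begin{equation}\label{lef}
r_\beta=[x^\beta]\sum_{c\ge2}\frac1{c!}\sum_{\tau\in S_c}\chi(M_{0,c+1}^\tau)\prod_{\text{cycles of }\tau}\bigl(R(x^{\text{length}})-1\bigr).
\end{equation}

The remaining fixed point count is standard; compare \cite{Getzler}. For $\tau=1$ we have $\chi(M_{0,c+1})=(-1)^c(c-2)!$. These terms sum to
\begin{equation}\label{id}
\sum_{c\ge2}\frac{(1-R)^c}{c(c-1)}=1-R+R\log R .
\end{equation}

Any other $\tau$ with a fixed point is induced by a rotation of some order $e\ge2$. It has $l\ge1$ cycles of length $e$ and at most one fixed cluster, at the centre. In either case there are $c!/(e^l\,l!)$ permutations of this type. The fixed locus has $\varphi(e)$ pieces, one for each rotation angle. Each piece is an unramified cover of $M_{0,l+2}$ of degree $e^{l-1}$, obtained by taking $e$-th powers of the positions. Its Euler characteristic is $(-e)^{l-1}(l-1)!$. The terms of order $e$ thus sum to
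\begin{equation}\label{rot}
\frac{\varphi(e)}e\,R(x)\sum_{l\ge1}\frac{(-1)^{l-1}}l\bigl(R(x^e)-1\bigr)^l=\frac{\varphi(e)}e\,R(x)\log R(x^e),
\end{equation}
where the factor $R(x)$ accounts for the optional central cluster.

Adding (\ref{id}) and (\ref{rot}) gives (\ref{rec}). Every term of (\ref{lef}) has at least two clusters, so only degrees below $\beta$ occur. This completes the proof of the theorem. \qed

\subsection{BCJ relations and their higher analogues}

Take an on-shell $n$-point process in regime (G), or in regime (P) with $k_n=-p_\gamma$ null and not collinear with another leg. Then $\gamma$ is resonant and no smaller degree is. To see this in regime (P), note that a resonant $\beta<\gamma$ would contain leg 1. Then $-k_n$ would be the sum of the future directed null vector $p_\beta$ and some outgoing momenta, forcing them all to be collinear.

In degree $\gamma$ only the term $c=N$ of (\ref{id}) contributes, and $r_\gamma=(n-3)!$. The relations are the elements $\sum_{w\in S_N}A(w,n)\,E_{w_1}\cdots E_{w_N}$ killed by all $F_j$. By (\ref{F}), this condition reads
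\begin{equation}
\sum_{l=0}^{N-1}e^{i\pi(s_{jv_1}+\dots+s_{jv_l})}A(v_1,\dots,v_l,j,v_{l+1},\dots,v_{N-1},n)=0
\end{equation}
for every $j$ and every ordering $v$ of the other finite legs. These are the monodromy relations, and we recover their known number of solutions \cite{monodromy}. A relation of higher degree is a twisted cohomology class of a worldsheet with $b_i$ copies of leg $i$.

In regime (G) the recursion reduces to one variable. Put
\[
Q=x_1\cdots x_N,\qquad \xi=\sum_ix_i,\qquad h(Q)=1+\sum_{m\ge1}r_{m\gamma}Q^m,\qquad t=Q/h^N,
\]
so that $R=h-\xi$. Call the part of a series that depends only on $Q$ its diagonal. The diagonal of $\xi^{Nm}$ is $(Nm)!\,Q^m/(m!)^N$. Expanding in $\xi/h$, the diagonals of $R\log R$ and $-\log R$ are $h\log h+h\,\Theta(t)$ and $\Lambda(Q)$, where
\begin{equation}\label{ThetaLambda}
\Theta(t)=\sum_{m\ge1}\frac{(Nm-2)!}{(m!)^N}\,t^m,\qquad \Lambda(Q)=-\log h+\sum_{m\ge1}\frac{(Nm-1)!}{(m!)^N}\,t^m .
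\end{equation}
For $e\ge2$ the series $\xi\log R(x^e)$ has no diagonal, because $e$ cannot divide both $m$ and $m-1$. Equation (\ref{rec}) becomes
\begin{equation}\label{func}
2-\frac2h-\log h+\sum_{e\ge2}\frac{\varphi(e)}e\,\Lambda(Q^e)=\Theta\!\left(\frac Q{h^N}\right).
\end{equation}

Its second order gives, at any multiplicity,
\begin{equation}
r_{2\gamma}=\frac{(2n-4)!}{2^{n-1}}-\frac{2n-5}2\bigl((n-3)!\bigr)^2-\frac{n-3}2\,(n-3)! .
\end{equation}
Expanding one order further gives the following values.
\[
\begin{array}{c|rrr}
n&r_\gamma&r_{2\gamma}&r_{3\gamma}\\\hline
4&1&1&9\\
5&2&33&2078\\
6&6&1125&714568
\end{array}
\]
At four points the next coefficient is $r_{4\gamma}=93$.

At special kinematics there are relations in other directions. For four-point scattering at a right angle, $p_\beta^2=0$ reads $2b_2b_3=b_1(b_2+b_3)$. One solution is $\beta=(3,2,6)$, and the only resonant degrees below it are $\gamma$ and $2\gamma$. The terms of (\ref{id}) containing $Q^0$, $Q^1$ and $Q^2$ contribute $42$, $-21$ and $\frac32$. The term $e=2$ of (\ref{rot}) contributes $\frac32$, and no other $e$ contributes. Hence $r_{(3,2,6)}=24$.

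\medskip
\textit{Remark.} The theorem becomes false if a generator $E_n$ for the leg at infinity is adjoined. Take a non-collinear massless process, with $\alpha'$ generic, and the degree $\delta=(1,\dots,1)\in\Z^n$. Its proper resonant subsets are the complements of single legs. So $X_\delta$ is the universal $\mathbb P^1$-bundle over $M_{0,n}$, and $\LL$ is pulled back from the base. Its cohomology has dimension $(n-3)!$ in each of the degrees $n-3$ and $n-1$. The argument for (\ref{IHP}) uses only proper subsets and still applies. It gives $\dim\Tor_{3,\delta}=(n-3)!$.

\section{Relation to the KZ Casimir}

\subsection{Root multiplicities}

For a symmetric matrix $a$, let $\mathfrak g(a)$ be the contragredient Lie algebra. It is given by the Chevalley relations, with linearly independent simple roots, modulo the largest ideal that meets the Cartan subalgebra trivially. The KZ connection uses the Casimir
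\begin{equation}
\Omega=\Omega_{\rm Cartan}+\sum_{\beta>0}\ \sum_{l=1}^{\operatorname{mult}\beta}\bigl(e_{\beta,l}\otimes f_{\beta,l}+f_{\beta,l}\otimes e_{\beta,l}\bigr),
\end{equation}
where $e_{\beta,l}$ and $f_{\beta,l}$ are dual bases of opposite root spaces. In \cite{FW} the terms involving at most two simple roots were written out. The theorem gives the number of terms in every degree.

\begin{proposition}\label{classical}
In regime (P), let $a_{ij}=k_i\cdot k_j$. In regime (G), let $a$ be the matrix $s$, shifted as in section 3.4 and with its diagonal set to zero. Then the root multiplicities of $\mathfrak g(a)$ satisfy
\begin{equation}\label{denom}
\prod_{\beta>0}(1-x^\beta)^{\operatorname{mult}\beta}=R(x),\qquad
\operatorname{mult}\beta=-\sum_{e\mid\beta}\frac{\mu(e)}e\,[x^{\beta/e}]\log R(x),
\end{equation}
where $\mu$ is the M\"obius function.
\end{proposition}

\begin{proof}
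Etingof and Kazhdan \cite[Theorem 3.4 and Corollary 3.5]{EK} prove the following for any symmetrisable matrix. The quantum Borel algebra, defined as the quotient by the radical of its bilinear form, is a flat formal deformation of the classical one. So, for braiding $e^{i\pi y a_{ij}}$ with $y$ formal, the rank of the Shapovalov form in degree $\beta$ is $\dim U(\mathfrak n_+)_\beta$.

The minors of this form are entire functions of $y$. The same rank is therefore attained for all real $y$ outside a countable set. Outside a further countable set, the matrix $ya$ with $y>0$ is in the same regime as $s$ and has the same resonant degrees. By the theorem it has the same series $R$. The Poincar\'e--Birkhoff--Witt theorem gives the product formula, and M\"obius inversion gives the second formula.
\end{proof}

For a process as in section 3.5, $\operatorname{mult}\gamma=(n-2)!-(n-3)!$. At five points this root space has dimension four, compared with six in the free Lie algebra. At four points and generic angle, (\ref{ThetaLambda}) gives $\Lambda=Q+\frac{17}2Q^2+\dots$, so $\operatorname{mult}2\gamma=8$, compared with fourteen. In regime (P), degrees built from outgoing legs alone are never resonant, so those legs generate a free algebra.

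\subsection{Growth of the tower}

The product formula also lets us show that the tower of relations never ends.

\begin{proposition}
In regime (G), let $\rho$ be the radius of convergence of $H(y)=\sum_\beta\dim B_\beta\,y^{|\beta|}$. Then
\[
\limsup_{m\to\infty}\,r_{m\gamma}^{1/m}=\rho^{-N}\ge(n-2)^{n-1}.
\]
In particular, $B$ is not finitely presented for any $n\ge4$.
\end{proposition}

\begin{proof}
Any $N-1$ of the generators generate a free algebra, so $1/N\le\rho\le1/(N-1)$. The identity $(h(y^N)-Ny)H(y)=1$ implies $h(y^N)-1\le NyH(y)$ coefficientwise. Thus $h$ converges for $|Q|<Q_0=\rho^N$.

By (\ref{denom}), the multigraded series $-\log R$ has non-negative coefficients, and these are bounded by those of $1/R$. So $\Lambda$ has non-negative coefficients and converges for $|Q|<Q_0$. Let $\Xi(Q)$ be the sum over $e\ge2$ in (\ref{func}). It has non-negative coefficients and converges on the larger disc $|Q|<Q_0^{1/2}$.

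Suppose that $h$ converges beyond $Q_0$. By Pringsheim's theorem $H$ is singular at $\rho$, so $h(Q_0)=N\rho\le\frac32$. Also $h(y^N)>Ny$ for $0\le y<\rho$. Hence $t(Q)<t_0$ on $[0,Q_0)$ and $t(Q_0)=t_0$, where $t_0=N^{-N}$.

By Stirling's formula, $t_0$ is the radius of convergence of $\Theta$, and the $m$-th term of $\Theta(t_0)$ is $O(m^{-(N+3)/2})$. So $\Theta'$ has a finite limit at $t_0$. Equation (\ref{func}) holds on $[0,Q_0)$ by analytic continuation. Differentiating it and letting $Q\to Q_0$ gives
\[
\frac{2-h(Q_0)}{h(Q_0)^2}\,h'(Q_0)+\Xi'(Q_0)=\Theta'(t_0)\,t'(Q_0).
\]
The left side is positive, so $t'(Q_0)\neq0$. We may then invert $t(Q)$ near $Q_0$, and (\ref{func}) continues $\Theta$ analytically through $t_0$. This contradicts Pringsheim's theorem for $\Theta$. The radius of convergence of $h$ is therefore exactly $Q_0$.
\end{proof}

\section{Conclusions}

We have determined the Hilbert series and the number of Serre relations, in every degree, of the quantum algebra underlying the string BCJ numerators. For massless scattering the relations lie on the future light cone. Convexity of that cone rules out syzygies, and an Euler characteristic then gives the recursion (\ref{rec}). At generic kinematics the BCJ relations are the first level of an infinite tower, whose exponential growth rate equals that of the algebra. The same recursion gives a denominator identity for the Lie algebra of the KZ connection, which in the physical region lies outside the class of Borcherds algebras.

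Several cases remain outside the argument. It does not treat fermionic legs or the exceptional values of $\alpha'$ in regime (P). It also does not treat the larger algebra containing $E_n$, where we found syzygies. Finally, the results concern the abstract algebra $U_q^+(\mathfrak g)$. We have not studied how the higher Serre elements act on the string Fock space. It would be interesting to know whether their periods give useful identities for amplitudes with repeated momenta.

\end{document}
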